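\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Md}{\mathbb M_d}
\newcommand{\Pd}{\mathbb P_d}
\newcommand{\TT}{\mathbb T}
\newcommand{\CC}{\mathbb C}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}

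\title{Szeg\H{o} factorization and the classification of multivariable matrix geometric means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the means of several positive definite matrices that respect unitary conjugation, direct sums and tensor products, and that satisfy the arithmetic-geometric mean inequality. They are exactly the limits of the Szeg\H{o} means
\[
M_\cE(A_1,\ldots,A_m)=F(0)F(0)^*,\qquad FF^*=\sum_i\one_{E_i}A_i,
\]
where $\cE=(E_i)$ is a partition of the circle and $F$ is an outer factor. Monotonicity, concavity and congruence invariance are therefore automatic. Each such mean has trace at most that of the Wasserstein mean, but the weak majorization known in two variables can fail.

The same means determine the exact error exponent for discriminating two compact sets $\cR,\cS$ of positive definite quantum states. We prove the single-copy formula
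\[
\lim_{n\to\infty}\err_n(\cR,\cS)^{1/n}=\sup_\Lambda\ \min_{(t,R,S)\in\Lambda}\tr RS,
\]
where $\Lambda$ runs over connected families of Szeg\H{o} means joining the two hypotheses. For two single states this is the quantum Chernoff bound.
\end{abstract}

\section{Introduction}

Write $\Pd$ for the set of positive definite complex matrices of order $d$. Two classical geometric means of $A,B\in\Pd$ are the Kubo-Ando mean \cite{KA} and the spectral mean of Fiedler and Pt\'ak \cite{FP}. Their weighted forms are
\[
A\#_tB=A^{1/2}(A^{-1/2}BA^{-1/2})^tA^{1/2},\qquad
A\natural_tB=(A^{-1}\#B)^tA(A^{-1}\#B)^t,
\]
where $\#=\#_{1/2}$. Both respect direct sums and tensor products, but only the first is always bounded by $(1-t)A+tB$. Vuong, Nguyen and Dinh \cite{VND} recently compared both with the Wasserstein mean $\Omega$. For equal weights, one of their results reads
\begin{equation}\label{eq:heron}
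\lambda\bigl(\tfrac14(A+B+2A\#B)\bigr)\prec_w\lambda\bigl(\Omega(A,B)\bigr).
\end{equation}

For three or more matrices, a more basic question comes before any such comparison: what are the geometric means? The constructions of Ando, Li and Mathias \cite{ALM}, of Bini, Meini and Poloni \cite{BMP}, and the Karcher mean \cite{BH,Mo} give different answers. Here we describe all means that share their simplest properties.

Fix a probability vector $w=(w_1,\ldots,w_m)$. By a \emph{geometric mean with weight $w$} we mean a family of maps $M:\Pd^m\to\Pd$, $d\ge1$, such that, with operations on tuples performed componentwise,
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item $M(U\bA U^*)=UM(\bA)U^*$ for unitary $U$, and $M(\bA\oplus\bB)=M(\bA)\oplus M(\bB)$;
\item $M(\bA\otimes\bB)=M(\bA)\otimes M(\bB)$;
\item $M(\bA)\le\sum_iw_iA_i$.
\end{enumerate}
Neither continuity nor monotonicity is assumed. Related axioms were used by Bunth and Vrana \cite{BV}. The closest earlier work is that of Frenkel, Mosonyi, Vrana and Weiner \cite{FMVW}, who characterized $\#_t$ among two-variable means by block additivity, tensor multiplicativity and the arithmetic-geometric mean inequality.

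Our first main result is a classification for every $m$. Let $\cE=(E_1,\ldots,E_m)$ be a partition of the unit circle into sets of normalized lengths $w_i$. Factor $\sum_i\one_{E_i}A_i=FF^*$, with $F$ and $F^{-1}$ bounded and holomorphic in the disc, and put $M_\cE(\bA)=F(0)F(0)^*$. We prove that
\begin{equation}\label{eq:intro-class}
M\text{ satisfies (G1)--(G3)}\iff M=\lim_{k\to\infty}M_{\cE_k}\text{ for some sequence of such partitions.}
\end{equation}
The matrix $F(0)F(0)^*$ is classical. It is the prediction error matrix of Wiener and Masani \cite{WM}, and it describes complex interpolation of families of Hilbert spaces \cite{CCRSW}. The new statement is that this construction exhausts the geometric means.

The proof rests on a description of the matrices whose tensor powers are dominated by a mixture of tensor powers. For compact $\cA\subset\Pd$, let $\cH(\cA)$ be the closure of the set of all $F(0)F(0)^*$, with $F$ as above and $FF^*$ taking values in $\cA$. For $C\ge0$ we show that
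\begin{equation}\label{eq:intro-hull}
C^{\otimes n}\le\int_\cA A^{\otimes n}\,d\mu(A)\ \text{ for all }n
\end{equation}
holds for some probability measure $\mu$ if and only if $C\le H$ for some $H\in\cH(\cA)$. This problem was solved in \cite{FMVW} for commuting sets and for sets of two matrices. We identify \eqref{eq:intro-hull} with membership in a polynomial hull and then apply Poletsky's theorem on analytic discs \cite{Po}.

Our second main result concerns the problem that motivated \eqref{eq:intro-hull}. One is given $n$ copies of an unknown state and must decide whether it belongs to $\cR$ or to $\cS$. The least worst-case error is
\[
\err_n(\cR,\cS)=\min_{0\le T\le I}\Bigl[\max_{\rho\in\cR}\tr\rho^{\otimes n}(I-T)+\max_{\sigma\in\cS}\tr\sigma^{\otimes n}T\Bigr].
\]
For single states, $\err_n^{1/n}\to\min_t\tr\rho^{1-t}\sigma^t$ by the quantum Chernoff theorem \cite{Aud,NS}. Audenaert and Mosonyi \cite{AM} conjectured that, for one state against finitely many, the worst pair determines the rate. Mosonyi, Szil\'agyi and Weiner \cite{MSW} disproved this using $\#$, and \cite{FMVW} developed their method into general single-copy bounds. To our knowledge, no exact general formula without a limit over the number of copies was known. For all compact $\cR,\cS\subset\Pd$ we prove
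\begin{equation}\label{eq:intro-chernoff}
\lim_{n\to\infty}\err_n(\cR,\cS)^{1/n}=\sup_\Lambda\ \min_{(t,R,S)\in\Lambda}\tr RS.
\end{equation}
Here $\Lambda$ is a continuum of triples running from $t=0$ to $t=1$. The powers $\rho^{1-t}$ and $\sigma^t$ are replaced by Szeg\H{o} means $R$ of $\cR\cup\{I\}$ and $S$ of $\cS\cup\{I\}$, in which the identity has weight $t$ and $1-t$, respectively. We also show that the bounds obtained from $\#_t$ are not exact, even for one qubit state against two.

Section~\ref{sec:prelim} collects the tools and the basic properties of Szeg\H{o} means. Section~\ref{sec:hull} treats \eqref{eq:intro-hull}. Section~\ref{sec:class} proves \eqref{eq:intro-class} and determines which Ky Fan inequalities against the Wasserstein mean hold for all geometric means. Section~\ref{sec:chernoff} proves \eqref{eq:intro-chernoff}.

\section{Preliminaries}\label{sec:prelim}

Let $\mathbb M_{d,k}$ be the space of $d\times k$ complex matrices, and put $\Md=\mathbb M_{d,d}$. The operator and Hilbert-Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$. The vector $\lambda(A)$ lists the eigenvalues in decreasing order, and $\prec_w$ means that all partial sums are dominated. The Thompson metric on $\Pd$ is
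\[
d_T(A,B)=\min\{s\ge0:e^{-s}A\le B\le e^sA\}.
\]
Normalized arc length on the circle $\TT$ is denoted by $|\cdot|$, and integrals written without a differential refer to this measure. Compact sets of matrices are assumed nonempty.

For compact $K\subset\CC^N$, put $\|p\|_K=\max_K|p|$. The polynomial hull of $K$ is the compact set
\[
\widehat K=\{x:|p(x)|\le\|p\|_K\text{ for every holomorphic polynomial }p\}.
\]
A \emph{symbol} is a measurable map $W:\TT\to\Pd$ such that $W$ and $W^{-1}$ are bounded. We use three published theorems.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item (Wiener-Masani \cite{WM}; see also \cite{CCRSW}.) Every symbol has a factorization $W=FF^*$ a.e., with $F,F^{-1}\in H^\infty(\Md)$.

\item (Poletsky \cite{Po}; see also \cite{LS}.) Let $K\subset\CC^N$ be compact, $x\in\widehat K$, and let $B$ be an open ball containing $K$. For every open $V\supset K$ and $\varepsilon>0$, there is a continuous map $f$ from the closed unit disc into $B$, holomorphic inside, such that $f(0)=x$ and $|\{\zeta\in\TT:f(\zeta)\notin V\}|<\varepsilon$.

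\item (H\"ormander \cite[Lemma 2.7.4 and Theorem 4.4.2]{Ho}.) Every neighborhood of $\widehat K$ contains a bounded pseudoconvex open set $O\supset\widehat K$. For every $\bar\partial$-closed $(0,1)$-form $\alpha\in L^2(O)$, there is $u$ with $\bar\partial u=\alpha$ and $\|u\|_{L^2(O)}\le C_O\|\alpha\|_{L^2(O)}$.
\end{enumerate}

With $F$ as in (F1), the \emph{Szeg\H{o} mean} of $W$ is $\Sz(W)=F(0)F(0)^*$. The following properties are standard.

\begin{lemma}\label{lem:sz}
Let $W,W'$ be symbols.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $f\in H^\infty(\mathbb M_{d,k})$ and $ff^*\le W$ a.e., then $f(0)f(0)^*\le\Sz(W)$. The map $\Sz$ is well defined, monotone and superadditive.
\item $\Sz$ commutes with direct sums, tensor products and congruence by an invertible matrix. Also $\Sz(W^T)=\Sz(\check W)^T$, where $\check W(\zeta)=W(\bar\zeta)$.
\item $(\int W^{-1})^{-1}\le\Sz(W)\le\int W$, and $\log\det\Sz(W)=\int\log\det W$.
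\item $d_T(\Sz(W),\Sz(W'))\le\int d_T(W,W')$.
\item If $W=B$ on a set of measure $t$ and $W=A$ elsewhere, then $\Sz(W)=A\#_tB$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $F^{-1}f$ is a contraction on $\TT$, hence at $0$. Thus $\Sz(W)$ is the largest possible value of $f(0)f(0)^*$. This gives independence of $F$ and monotonicity. For superadditivity, take $f=(F\ \ F')$, where $F'$ is a factor of $W'$.

For (ii), apply the same operation to the factors. For the transpose, if $F$ is a factor of $\check W$, then $\overline{F(\bar\zeta)}$ is a factor of $W^T$. The inequalities in (iii) follow from Parseval's identity for $F^{-1}$ and $F$, and the equality holds because $\log|\det F|$ is bounded and harmonic.

By (ii) and (iii), $\Sz(e^\varphi W)=e^{\int\varphi}\Sz(W)$ for bounded real $\varphi$. Together with monotonicity, this gives (iv). In (v), a congruence makes $A$ and $B$ diagonal, and (ii) and (iii) apply.
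\end{proof}

For compact $\cA\subset\Pd$, the \emph{Szeg\H{o} hull} $\cH(\cA)$ is the closure of the set of $\Sz(W)$ with $W$ taking values in $\cA$. It is a compact subset of $\Pd$. By Lemma~\ref{lem:sz}(iv), symbols with finitely many values suffice.

\section{Polynomial hulls and domination of tensor powers}\label{sec:hull}

For compact $\cA\subset\Pd$ and $k\ge1$, put
\[
\cB_k(\cA)=\{g\in\mathbb M_{d,k}:gg^*\le A\text{ for some }A\in\cA\}.
\]
This set is compact and balanced, that is, stable under multiplication by scalars of modulus at most one. This allows us to remove the exceptional set in (F2).

\begin{lemma}\label{lem:disc}
Let $x\in\widehat{\cB_k(\cA)}$ and $c>1$. There are a polynomial map $f:\CC\to\mathbb M_{d,k}$, a subdivision of $\TT$ into finitely many closed arcs $J_i$, and matrices $A_i\in\cA$, such that
\[
f(0)=x,\qquad ff^*<c^2A_i\ \text{ on }J_i.
\]
\end{lemma}

\begin{proof}
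The function $\nu(g)=\min_{A\in\cA}\|A^{-1/2}g\|$ is continuous and absolutely homogeneous, and $\cB_k(\cA)=\{\nu\le1\}$. Fix an open ball $B$ containing this set. Apply (F2) with $V=\{\nu<e^\varepsilon\}$. For small $\varepsilon$, the resulting disc $f_0$ satisfies
\[
\int\log^+\nu(f_0)\le\varepsilon+\varepsilon\log^+\sup_B\nu<\log c.
\]
Approximating the continuous function $\log^+\nu(f_0)$ by a real trigonometric polynomial, we find a holomorphic polynomial $h$ with $h(0)=0$ and
\[
\log^+\nu(f_0)-\operatorname{Re}h<\log c\quad\text{on }\TT.
\]
Hence $\nu(e^{-h}f_0)<c$ on $\TT$. A Fej\'er mean $f$ of $e^{-h}f_0$ of high order satisfies the same inequality, and $f(0)=x$. The open sets $\{\zeta\in\TT:f(\zeta)f(\zeta)^*<c^2A\}$, $A\in\cA$, cover $\TT$. Any sufficiently fine subdivision therefore works.
\end{proof}

\begin{proposition}\label{prop:hull}
The polynomial hull of $\cB_k(\cA)$ is $\cB_k(\cH(\cA))$.
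\end{proposition}

\begin{proof}
Let $x$ lie in the polynomial hull. For each $c>1$, Lemmas~\ref{lem:disc} and~\ref{lem:sz}(i) give $xx^*\le c^2\Sz(W)$ for some $\cA$-valued symbol $W$. Let $c\downarrow1$ and use compactness of $\cH(\cA)$.

Conversely, let $xx^*\le\Sz(W)$, where $W=FF^*$ takes values in $\cA$. Then $x=F(0)y$ with $\|y\|\le1$, and $Fy$ has boundary values in $\cB_k(\cA)$. By the maximum principle, $x$ lies in the polynomial hull. A general element of $\cB_k(\cH(\cA))$ has the form $H^{1/2}y$ with $H\in\cH(\cA)$ and $\|y\|\le1$, and so is a limit of such points.
\end{proof}

\begin{theorem}\label{thm:dom}
Let $\cA\subset\Pd$ be compact and let $C\ge0$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $C\le H$ for some $H\in\cH(\cA)$.
\item There is a probability measure $\mu$ on $\cA$ with $C^{\otimes n}\le\int A^{\otimes n}\,d\mu(A)$ for all $n\ge1$.
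\item There are probability measures $\mu_n$ on $\cA$ and constants $c_n>0$ with $c_n^{1/n}\to1$, such that $C^{\otimes n}\le c_n\int A^{\otimes n}\,d\mu_n(A)$ for all $n\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:sz} gives $\Sz(W)^{\otimes n}=\Sz(W^{\otimes n})\le\int W^{\otimes n}$. If $\Sz(W_j)\to H$, any weak limit point of the distributions of the $W_j$ serves as $\mu$. Thus (i) implies (ii), which clearly implies (iii).

Assume (iii), and put $K=\cB_d(\cA)$. By Schur-Weyl duality, $(\CC^d)^{\otimes n}$ is an orthogonal sum of subspaces that reduce every $g^{\otimes n}$, $g\in\Md$, and are irreducible under the unitary group. Choose one subspace of each equivalence class $\tau$. Let $d_\tau$ be its dimension and $\pi_\tau(g)$ the restriction of $g^{\otimes n}$ to it. Then
\begin{equation}\label{eq:Nn}
\sum_\tau d_\tau^2=\dim\operatorname{span}\{g^{\otimes n}:g\in\Md\}=N_n:=\binom{n+d^2-1}{n},
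\end{equation}
and every homogeneous polynomial of degree $n$ on $\Md$ has the form $p(g)=\sum_\tau\tr Y_\tau\pi_\tau(g)$. The Schur orthogonality relations give
\[
\int_{U(d)}|p(gU)|^2\,dU=\sum_\tau d_\tau^{-1}\|Y_\tau\pi_\tau(g)\|_2^2=\tr X(gg^*)^{\otimes n},
\]
where $X\ge0$ equals $d_\tau^{-1}Y_\tau^*Y_\tau$ on the chosen subspaces and vanishes on their orthogonal complement. By the Cauchy-Schwarz inequality,
\[
|p(g)|^2\le\Bigl(\sum_\tau d_\tau^{1/2}\|Y_\tau\pi_\tau(g)\|_2\Bigr)^2\le N_n\tr X(gg^*)^{\otimes n}.
\]
Since $A^{1/2}U\in K$ for $A\in\cA$, we obtain
\[
|p(C^{1/2})|^2\le N_n\tr XC^{\otimes n}\le N_nc_n\max_{A\in\cA}\tr XA^{\otimes n}\le N_nc_n\|p\|_K^2.
\]
Apply this to $p^j$, take roots, and let $j\to\infty$. The result is $|p(C^{1/2})|\le\|p\|_K$.

Now let $p$ be any polynomial, of degree $D$. Since $K$ is balanced, each homogeneous part of $p$ is bounded by $\|p\|_K$ on $K$. Hence $|p(C^{1/2})|\le(D+1)\|p\|_K$, and passing to powers again removes the factor. Therefore $C^{1/2}\in\widehat K$, and Proposition~\ref{prop:hull} gives (i).
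\end{proof}

\begin{corollary}\label{cor:det}
Let $\cA\subset\Pd$ be compact.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $C$ and all elements of $\cA$ have determinant one, and $C$ satisfies the conditions of Theorem~\ref{thm:dom}, then $C\in\cH(\cA)$.
\item If $H,H'\in\cH(\cA)$ and $0\le\theta\le1$, then $H\#_\theta H'\in\cH(\cA)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i) we have $C\le H$ and $\det C=\det H$, so $C=H$. For (ii), the map $A\mapsto A\oplus(\det A)^{-1}$ commutes with $\Sz$ and with $\#_\theta$. We may therefore assume that all determinants equal one. Since
\[
(H\#_\theta H')^{\otimes n}\le(1-\theta)H^{\otimes n}+\theta H'^{\otimes n},
\]
Theorem~\ref{thm:dom} and (i) apply.
\end{proof}

\section{Geometric means and Wasserstein comparisons}\label{sec:class}

For a measurable partition $\cE=(E_1,\ldots,E_m)$ of $\TT$, put
\[
M_\cE(\bA)=\Sz\Bigl(\sum_i\one_{E_i}A_i\Bigr).
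\]
We call $\cE$ a \emph{$w$-partition} if each $E_i$ is a finite union of arcs and $|E_i|=w_i$.

\begin{theorem}\label{thm:class}
A family of maps $M:\Pd^m\to\Pd$, $d\ge1$, satisfies \textup{(G1)--(G3)} if and only if there is a sequence of $w$-partitions $\cE_k$, independent of $d$, such that $M_{\cE_k}\to M$ locally uniformly on every $\Pd^m$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sz}, the mean of a $w$-partition satisfies (G1)--(G3), and these properties pass to limits. For the converse, let $M$ be a geometric mean.

We first consider scalars. By (G2), $\phi(x)=\log M(e^{x_1},\ldots,e^{x_m})$ is additive on $\mathbb R^m$. By (G3),
\[
\phi(x)=j\phi(x/j)\le j\log\sum_iw_ie^{x_i/j}\longrightarrow\sum_iw_ix_i\qquad(j\to\infty).
\]
Applying this also to $-x$ gives $\phi(x)=\sum_iw_ix_i$. Hence (G2) yields
\begin{equation}\label{eq:hom}
M(a_1A_1,\ldots,a_mA_m)=\Bigl(\prod_ia_i^{w_i}\Bigr)M(\bA),\qquad a_i>0.
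\end{equation}
The antisymmetric line in $(\CC^d)^{\otimes d}$ reduces every $A^{\otimes d}$, which acts on it as $\det A$. Restricting $M(\bA)^{\otimes d}=M(\bA^{\otimes d})$ to this line and using (G1), we get
\begin{equation}\label{eq:det}
\det M(\bA)=\prod_i(\det A_i)^{w_i}.
\end{equation}

Next we show that $M$ can be approximated by means of $w$-partitions simultaneously on any finite list of tuples, of arbitrary orders. These means also satisfy \eqref{eq:hom}, so we may assume that all matrices in the list have determinant one. Add to the list the $m$ tuples $\mathbf D^{(j)}$, where $\mathbf D^{(j)}$ has $\diag(e,e^{-1})$ in position $j$ and $I_2$ elsewhere. Let $\bB$ be the direct sum of all the tuples. Then $\det M(\bB)=1$ by \eqref{eq:det}, and
\[
M(\bB)^{\otimes n}=M(\bB^{\otimes n})\le\sum_iw_iB_i^{\otimes n}.
\]
By Corollary~\ref{cor:det}(i), there are measurable partitions $\cE_k=(E_{k,i})$ with $M_{\cE_k}(\bB)\to M(\bB)$. By (G1), convergence holds for each tuple in the list. For $\mathbf D^{(j)}$ it says that $|E_{k,j}|\to w_j$. We can therefore turn $\cE_k$ into a $w$-partition by changing it on a set whose measure tends to zero. By Lemma~\ref{lem:sz}(iv), this does not change the limits.

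Applying this approximation to two tuples, and using Lemma~\ref{lem:sz}(iv), gives
\begin{equation}\label{eq:lip}
d_T(M(\bA),M(\bB))\le\sum_iw_id_T(A_i,B_i).
\end{equation}
Finally, enumerate a countable set of tuples that is dense in every $\Pd^m$. Choose a $w$-partition $\cE_k$ whose mean is within $1/k$ of $M$ at the first $k$ tuples. Since $M$ and all $M_{\cE_k}$ satisfy \eqref{eq:lip}, the convergence is locally uniform.
\end{proof}

\begin{corollary}\label{cor:auto}
Every geometric mean is monotone, jointly concave and congruence invariant. It satisfies \eqref{eq:lip} and dominates the weighted harmonic mean. For $m=2$, the only geometric mean with weight $(1-t,t)$ is $A\#_tB$.
\end{corollary}

\begin{proof}
Each assertion holds for $M_\cE$ by Lemma~\ref{lem:sz}, and passes to limits.
\end{proof}

The last assertion recovers the characterization in \cite{FMVW}.

\begin{remark}
The Karcher mean is the unique solution $X\in\Pd$ of $\sum_iw_i\log(X^{-1/2}A_iX^{-1/2})=0$. Uniqueness gives (G1) and (G2), and $\log Y\le Y-I$ gives (G3). It is therefore a limit of Szeg\H{o} means. Its monotonicity, first proved by Lawson and Lim \cite{LL}, is a special case of Corollary~\ref{cor:auto}. The means of \cite{ALM,BMP} are limits of iterated means $\#_t$, so they too satisfy (G1)--(G3).
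\end{remark}

The Wasserstein mean $\Omega=\Omega(w;\bA)$ is the unique positive definite solution of $\sum_iw_i(\Omega^{-1}\#A_i)=I$; see \cite{BJL}. It weakly majorizes the Karcher mean \cite{BJL}, and in two variables it satisfies \eqref{eq:heron}. For general geometric means, exactly one of the Ky Fan inequalities remains.

\begin{proposition}\label{prop:wass}
Every geometric mean with weight $w$ satisfies
\[
\tr M(\bA)\le\tr\Omega(w;\bA).
\]
On the other hand, for every $d\ge2$ and $0<\varepsilon<1$, there are $m$, a geometric mean $M$ with equal weights, and $\bA\in\Pd^m$ such that
\[
\Omega(w;\bA)=I,\qquad\lambda_1(M(\bA))\ge(1-\varepsilon)^2d.
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:class}, it suffices to prove the trace inequality for $M_\cE$. Put $T_i=\Omega^{-1}\#A_i$, so that $A_i=T_i\Omega T_i$. Let $T=\sum_i\one_{E_i}T_i$, and let $F$ be a factor of $\sum_i\one_{E_i}A_i$. Since $\int T=I$,
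\[
\|F(0)\|_2^2=\int\tr\bigl((T^{1/2}F(0))^*\,T^{-1/2}F\bigr)
\le\|F(0)\|_2\Bigl(\sum_iw_i\tr T_i^{-1}A_i\Bigr)^{1/2}.
\]
The last sum equals $\tr\Omega$.

For the second assertion, put $u(\zeta)=(1,\zeta,\ldots,\zeta^{d-1})^T$. Let $m\ge d$, let $\zeta_j$ be the $m$th roots of unity, and set
\[
T_j=(1-\varepsilon)u(\zeta_j)u(\zeta_j)^*+\varepsilon I,\qquad A_j=T_j^2.
\]
The average of the $T_j$ is $I$, so $\Omega=I$. Also $A_j\ge(1-\varepsilon)^2d\,u(\zeta_j)u(\zeta_j)^*+\varepsilon^2I$. For large $m$, it follows that $A_j\ge(1-\varepsilon)^2d\,uu^*$ on the arc $E_j$ of measure $1/m$ centered at $\zeta_j$. Lemma~\ref{lem:sz}(i) gives $M_\cE(\bA)\ge(1-\varepsilon)^2d\,u(0)u(0)^*$.
\end{proof}

For small $\varepsilon$, this example violates the $k$th Ky Fan inequality for every $k<d$. By (G3), so does every Heron combination $(1-\alpha)M(\bA)+\alpha\sum_iw_iA_i$ with $0\le\alpha\le1$.

\subsection{Insufficiency of iterated Kubo-Ando means}

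Limits of iterated means $\#_t$ send real matrices to real matrices. We show that Szeg\H{o} means of three matrices need not do so. Let
\[
\mathsf X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\mathsf Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\mathsf Y=i\mathsf X\mathsf Z.
\]
For $u,v\ge0$ with $u+v\le1$, let $W_{u,v}(e^{2\pi i\theta})$ equal $I+\varepsilon\mathsf X$ for $0\le\theta<u$, equal $I+\varepsilon\mathsf Z$ for $-v\le\theta<0$, and equal $I$ on the rest of the circle.

\begin{proposition}\label{prop:expansion}
As $\varepsilon\to0$, uniformly in $u$ and $v$,
\begin{equation}\label{eq:expansion}
\Sz(W_{u,v})=I+\varepsilon(u\mathsf X+v\mathsf Z)-\frac{\varepsilon^2}{2}(u+v-u^2-v^2)I+\varepsilon^2\kappa(u,v)\mathsf Y+O(\varepsilon^3),
\end{equation}
where
\[
\kappa(u,v)=\frac1\pi\int_0^v\log\frac{\sin\pi(u+y)}{\sin\pi y}\,dy.
\]
In particular, the Szeg\H{o} mean of three equal arcs is not a limit of iterated means $\#_t$.
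\end{proposition}

\begin{proof}
For any symbol $W=FF^*$ and $x\in\CC^d$,
\[
x^*\Sz(W)x=\min_h\int(x+h)^*W(x+h),
\]
where $h\in L^2(\TT,\CC^d)$ has only strictly negative Fourier modes. Indeed, $F^*(x+h)$ has mean $F(0)^*x$, and is constant for one choice of $h$. Write $W=I+V$, and let $P$ be the projection onto the negative modes. Completing the square, the minimum equals
\[
x^*\Bigl(\int W\Bigr)x-\langle PVx,(I+PVP)^{-1}PVx\rangle.
\]
Hence, with $V_k$ denoting Fourier coefficients,
\[
\Sz(I+V)=I+V_0-\sum_{k\ge1}V_kV_k^*+O(\|V\|_\infty^3).
\]
In our case $V_k=\varepsilon(a_k\mathsf X+b_k\mathsf Z)$, where
\[
a_k=e^{-\pi iku}\frac{\sin\pi ku}{\pi k},\qquad b_k=e^{\pi ikv}\frac{\sin\pi kv}{\pi k}.
\]
Thus $V_kV_k^*=\varepsilon^2\bigl((|a_k|^2+|b_k|^2)I+2\operatorname{Im}(a_k\bar b_k)\mathsf Y\bigr)$. Parseval's identity gives the scalar term in \eqref{eq:expansion}. Moreover,
\[
-2\sum_{k\ge1}\operatorname{Im}(a_k\bar b_k)
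=\sum_{k\ge1}\frac{\sin2\pi ku+\sin2\pi kv-\sin2\pi k(u+v)}{2\pi^2k^2}=\kappa(u,v),
\]
because $\sum_{k\ge1}k^{-2}\sin2\pi ks=-2\pi\int_0^s\log(2\sin\pi y)\,dy$ for $0\le s\le1$.

The integrand defining $\kappa(1/3,1/3)$ is positive. So $\Sz(W_{1/3,1/3})$ is not real for small $\varepsilon>0$.
\end{proof}

\section{The Chernoff exponent for composite hypotheses}\label{sec:chernoff}

For compact $\cA\subset\Pd$ and $0\le s\le1$, let $\cA^{[s]}$ be the closure of the set of $\Sz(W)$, where $W$ takes values in $\cA$ on a set of measure $s$ and equals $I$ elsewhere. Thus $\cA^{[0]}=\{I\}$, $\cA^{[1]}=\cH(\cA)$, and $\{A\}^{[s]}=\{A^s\}$.

Fix compact sets $\cR,\cS\subset\Pd$, with no normalization of traces, and put
\[
\Gamma=\{(t,R,S):0\le t\le1,\ R\in\cR^{[1-t]},\ S\in\cS^{[t]}\}.
\]
A \emph{crossing} is a compact connected subset of $\Gamma$ containing a point with $t=0$ and a point with $t=1$. Define
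\[
Q(\cR,\cS)=\sup_{\Lambda\text{ crossing}}\ \min_{(t,R,S)\in\Lambda}\tr RS.
\]

We first turn testing into polynomial approximation on $\Md$. Put $\ell(x)=\tr x$ and
\[
K_0=\{\rho^{1/2}u:\rho\in\cR,\ \|u\|_2\le1\},\qquad
K_1=\{u\sigma^{1/2}:\sigma\in\cS,\ \|u\|_2\le1\},\qquad K=K_0\cup K_1.
\]
Let
\[
\delta_n=\min_p\max\{\|\ell^n-p\|_{K_0},\|p\|_{K_1}\},
\]
where $p$ runs over the homogeneous polynomials of degree $n$. The next lemma is close in spirit to the one-shot estimates of \cite{NS,Li}; we give a direct proof.

\begin{lemma}\label{lem:test}
With $N_n$ as in \eqref{eq:Nn}, we have $\delta_n^2\le\err_n(\cR,\cS)\le4N_n\delta_n^2$.
\end{lemma}

\begin{proof}
Given $0\le T\le I$, put $p(x)=\tr Tx^{\otimes n}$. If $\|u\|_2\le1$, the Cauchy-Schwarz inequality gives
\[
|p(u\sigma^{1/2})|^2\le\tr\sigma^{\otimes n}T^2\le\tr\sigma^{\otimes n}T.
\]
The same argument applies to $\ell^n-p$ on $K_0$, which proves the first inequality.

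Conversely, write an optimal $p$ as $\tr Yx^{\otimes n}$, where $Y$ is a symmetric tensor in $\Md^{\otimes n}$. For any symmetric tensor $Z$, the average of $|\tr Zu^{\otimes n}|^2$ over the sphere $\|u\|_2=1$ is $\|Z\|_2^2/N_n$. Taking $Z=(\sigma^{1/2})^{\otimes n}Y$ and $Z=Y'(\rho^{1/2})^{\otimes n}$, where $Y'=I-Y$, we obtain
\begin{equation}\label{eq:Y}
\tr\sigma^{\otimes n}YY^*\le N_n\delta_n^2,\qquad\tr\rho^{\otimes n}Y'^*Y'\le N_n\delta_n^2.
\end{equation}
The subspaces $\{(Y\xi,Y'\xi)\}$ and $\{(Y'^*\xi,-Y^*\xi)\}$ are orthogonal because $YY'=Y'Y$. They are complementary by a dimension count. The upper left blocks of their orthogonal projections are therefore
\[
T=Y(Y^*Y+Y'^*Y')^{-1}Y^*,\qquad I-T=Y'^*(YY^*+Y'Y'^*)^{-1}Y'.
\]
Both inverted matrices are at least $I/2$, since $Y+Y'=I$. Hence $0\le T\le2YY^*$ and $0\le I-T\le2Y'^*Y'$. Now use \eqref{eq:Y}.
\end{proof}

For $\gamma=(t,R,S)\in\Gamma$, define the ellipsoid
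\[
D_\gamma=\{R^{1/2}uS^{1/2}:\|u\|_2\le1\}.
\]
The maximum of $|\ell|$ on $D_\gamma$ is $(\tr RS)^{1/2}$. It is attained at $x_\gamma=RS/(\tr RS)^{1/2}$.

\begin{lemma}\label{lem:gamma}
The set $\Gamma$ is compact, and
\[
\widehat K=\bigcup_{\gamma\in\Gamma}D_\gamma,\qquad
\widehat{K_j}=\bigcup_{\gamma\in\Gamma,\ t=j}D_\gamma\quad(j=0,1).
\]
For each $x\in\widehat K$, the set $\{\gamma\in\Gamma:x\in D_\gamma\}$ is connected.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sz}(ii)--(iv), $H\in\cA^{[s]}$ if and only if $H\oplus e^s$ lies in the Szeg\H{o} hull of $\{A\oplus e:A\in\cA\}\cup\{I_{d+1}\}$. Hence $\Gamma$ is compact. By Corollary~\ref{cor:det}(ii), any two points of $\Gamma$ are joined in $\Gamma$ by the path
\begin{equation}\label{eq:path}
\theta\mapsto\bigl((1-\theta)t+\theta t',\ R\#_\theta R',\ S\#_\theta S'\bigr).
\end{equation}

Identify $x\in\Md$ with the column $\vec x\in\CC^d\otimes\CC^d$ of its entries. Then $x\in D_\gamma$ if and only if $\vec x\,\vec x^{\,*}\le R\otimes S^T$. If this holds at both ends of \eqref{eq:path}, it holds along the path, because $\#_\theta$ is monotone and commutes with tensor products and transposition. This proves connectedness.

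Under the same identification, $K=\cB_1(\cA)$ for
\[
\cA=\{\rho\otimes I:\rho\in\cR\}\cup\{I\otimes\sigma^T:\sigma\in\cS\}.
\]
The formulas for $\widehat{K_j}$ follow by applying Proposition~\ref{prop:hull} and Lemma~\ref{lem:sz}(ii) to the two parts of $\cA$. A symbol with finitely many values in $\cA$ has the form $W_0\otimes W_1^T$, where $(W_0,W_1)\in\{I\}\times\cS$ on a set of some measure $t$, and $(W_0,W_1)\in\cR\times\{I\}$ elsewhere. Its Szeg\H{o} mean is $\Sz(W_0)\otimes\Sz(\check W_1)^T$. By compactness, every element of $\cH(\cA)$ is $R\otimes S^T$ for some $(t,R,S)\in\Gamma$. Proposition~\ref{prop:hull} gives $\widehat K\subset\bigcup_\gamma D_\gamma$.

For the reverse inclusion, let $\gamma=(t,R,S)\in\Gamma$. Since $\widehat K$ is closed, we may assume that $R$ and $S$ are Szeg\H{o} means of symbols involving only finitely many $\rho_i\in\cR$ and $\sigma_j\in\cS$. Put $G_n=\sum_i\rho_i^{\otimes n}$ and $H_n=\sum_j\sigma_j^{\otimes n}$, taking both lists nonempty. Lemma~\ref{lem:sz}(i), (ii) and (v) give $R^{\otimes n}\le G_n^{1-t}$ and $S^{\otimes n}\le H_n^t$. Therefore
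\[
R^{\otimes n}\otimes(S^T)^{\otimes n}\le G_n^{1-t}\otimes(H_n^T)^t\le G_n\otimes I+I\otimes H_n^T.
\]
After reordering tensor factors, this is condition (iii) of Theorem~\ref{thm:dom} for $R\otimes S^T$, with $c_n$ constant. That theorem and Proposition~\ref{prop:hull} give $D_\gamma\subset\widehat K$.
\end{proof}

The lower bound on the error will be reduced to the saddle-point method in one variable. A \emph{chain} is a finite integer combination of piecewise smooth paths in $\CC$. We call a nonconstant polynomial \emph{generic} if its critical points are nondegenerate and its values at them have distinct moduli.

Generic polynomials are dense among those of a given positive degree. Indeed, nondegeneracy is a dense open condition. Where it holds, the map from the polynomial to its values at the critical points $z_j$ has the surjective derivative $h\mapsto(h(z_j))_j$, and is therefore open.

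\begin{lemma}\label{lem:saddle}
Let $g$ be generic and $s>0$. Let $\beta$ be a chain whose boundary is supported in $\{|g|\le s\}$, and suppose that
\[
\liminf_{n\to\infty}\Bigl|\int_\beta g(\zeta)^n\,d\zeta\Bigr|^{1/n}\le s.
\]
Then, for every $s'>s$, there is a chain $\beta'$ in $\{|g|<s'\}$ with $\partial\beta'=\partial\beta$.
\end{lemma}

\begin{proof}
Let $\tau$ be the infimum of the numbers $s'>s$ for which $\beta'$ exists, and suppose that $\tau>s$. Choose $0<\eta<\tau-s$ so small that $[\tau-\eta,\tau+\eta]$ contains no critical level of $|g|$ other than possibly $\tau$. The function $|g|$ is proper. If $\tau$ were not a critical level, then $\{|g|\le\tau+\eta\}$ would deformation retract onto $\{|g|\le\tau-\eta\}$, contrary to the definition of $\tau$.

So there is exactly one critical point $\zeta_*$ at level $\tau$. In a holomorphic coordinate $z$ near it, $g=g(\zeta_*)e^{-z^2}$. After decreasing $\eta$, let $\alpha$ be the segment of the real $z$-axis on which $|g|\ge\tau-\eta$. By the basic theorem of Morse theory \cite[Theorem 3.2]{Mi}, the set $\{|g|\le\tau+\eta\}$ deformation retracts onto $\{|g|\le\tau-\eta\}\cup\alpha$. Hence
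\[
\partial\beta=\partial(\beta''+k\alpha)
\]
for a chain $\beta''$ in $\{|g|\le\tau-\eta\}$ and an integer $k$. The definition of $\tau$ forces $k\ne0$. By Cauchy's theorem and Laplace's method,
\[
\int_\beta g^n\,d\zeta=k\int_\alpha g^n\,d\zeta+O((\tau-\eta)^n)
\sim k\,\frac{d\zeta}{dz}(0)\sqrt{\frac\pi n}\;g(\zeta_*)^n.
\]
This contradicts the hypothesis, since $|g(\zeta_*)|=\tau>s$.
\end{proof}

\begin{theorem}\label{thm:chernoff}
For all compact sets $\cR,\cS\subset\Pd$,
\[
\lim_{n\to\infty}\err_n(\cR,\cS)^{1/n}=Q(\cR,\cS).
\]
\end{theorem}

\begin{proof}
Write $Q=Q(\cR,\cS)$. By Lemma~\ref{lem:test}, we must show that $\delta_n^{1/n}\to Q^{1/2}$.

\smallskip\noindent\emph{Upper bound.}
Let $r>Q^{1/2}$. No connected subset of the compact set $\Gamma_r=\{\gamma\in\Gamma:\tr RS\ge r^2\}$ meets both $\{t=0\}$ and $\{t=1\}$. In a compact metric space, components and quasi-components coincide. Hence $\Gamma_r$ is a disjoint union of compact sets $\Gamma^0,\Gamma^1$, possibly empty, with $\Gamma_r\cap\{t=j\}\subset\Gamma^j$. Put
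\[
X_j=\{|\ell|\ge r\}\cap\bigcup_{\gamma\in\Gamma^j}D_\gamma.
\]
By Lemma~\ref{lem:gamma}, these compact sets cover $\widehat K\cap\{|\ell|\ge r\}$, and $K_j\cap\{|\ell|\ge r\}\subset X_j$. They are disjoint, because for $|\ell(x)|\ge r$ the set $\{\gamma:x\in D_\gamma\}$ is a connected subset of $\Gamma_r$.

Choose a smooth function $0\le\varphi\le1$ on $\Md$ that equals $1$ on an open set $U_0\supset X_0$ and $0$ on an open set $U_1\supset X_1$. Put $V_j=U_j\cup\{|\ell|<r\}$, so that $K_j\subset V_j$. Take $O$ as in (F3) with $\widehat K\subset O\subset V_0\cup V_1$.

Inside $O$, the form $\bar\partial\varphi$ vanishes wherever $|\ell|\ge r$. So (F3) provides $u_n$ with
\[
\bar\partial u_n=\ell^n\bar\partial\varphi,\qquad\|u_n\|_{L^2(O)}\le Cr^n.
\]
Here and below, constants do not depend on $n$. The function $h_n=\varphi\ell^n-u_n$ is holomorphic in $O$. We have $|\varphi\ell^n|\le r^n$ on $V_1$ and $|(1-\varphi)\ell^n|\le r^n$ on $V_0$. Hence $h_n$ and $\ell^n-h_n$ have $L^2$ norms at most $C'r^n$ on $O\cap V_1$ and $O\cap V_0$, respectively. The mean value inequality gives
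\[
\|h_n\|_{K_1}\le C''r^n,\qquad\|\ell^n-h_n\|_{K_0}\le C''r^n.
\]
Let $p_n$ be the homogeneous term of degree $n$ in the Taylor series of $h_n$ at $0$. Since each $K_j$ is balanced, $p_n(x)=\int_\TT h_n(\zeta x)\zeta^{-n}$ for $x\in K_j$. Thus $p_n$ satisfies the same two bounds, and $\limsup\delta_n^{1/n}\le r$.

\smallskip\noindent\emph{Lower bound.}
Let $0<s<r<Q^{1/2}$, and suppose that $\delta_n\le s^n$ for infinitely many $n$. From now on, $n$ runs through these indices and $p_n$ is an optimal polynomial. Choose a crossing $\Lambda$ on which $\tr RS\ge r^2$. By Lemma~\ref{lem:gamma},
\[
\Sigma=\{x_\gamma:\gamma\in\Lambda\}
\]
is a compact connected subset of $\widehat K\cap\{|\ell|\ge r\}$ that meets $\widehat{K_0}$ and $\widehat{K_1}$.

The function $p_n/\ell^n$ tends to $1$ on $\Sigma\cap\widehat{K_0}$ and to $0$ on $\Sigma\cap\widehat{K_1}$. For large $n$, its real part therefore equals $1/2$ at some $x_n\in\Sigma$. Pass to a subsequence with $x_n\to x\in\Sigma$, and put $y_n=\ell(x)x_n/\ell(x_n)$. By homogeneity,
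\begin{equation}\label{eq:half}
y_n\to x,\qquad\ell(y_n)=\ell(x),\qquad\operatorname{Re}\frac{p_n(y_n)}{\ell(x)^n}=\frac12.
\end{equation}

Choose $c>1$ with $s_1=cs<r$. Lemma~\ref{lem:disc} gives a polynomial map $f:\CC\to\Md$ with $f(0)=x$, and a finite subdivision of $\TT$ into closed arcs of two kinds. Arcs of the first kind are mapped into the interior of $cK_0$, and the others into the interior of $cK_1$.

These conditions survive small perturbations of $f$, so we may assume that $g=\ell\circ f$ is generic. To see this, choose a generic $\tilde g$ close to $g$, rescale it so that $\tilde g(0)=g(0)\ne0$, and add $(\tilde g-g)I/d$ to $f$. For large $n$, the maps $f_n=f+y_n-x$ satisfy the same boundary conditions, and $\ell\circ f_n=g$.

Let $E$ be the positively oriented chain formed by the arcs of the first kind, and put $q_n=p_n\circ f_n$. Then
\[
|g^n-q_n|\le s_1^n\ \text{ on arcs of the first kind},\qquad
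|q_n|\le s_1^n\ \text{ on the other arcs}.
\]
Both bounds hold at the points of $\partial E$, so $|g|\le s_1$ there. Cauchy's theorem and integral formula for $q_n$ give
\[
\int_Eg^n\,d\zeta=O(s_1^n),\qquad
q_n(0)=\frac1{2\pi i}\int_Eg^n\,\frac{d\zeta}{\zeta}+O(s_1^n).
\]
Fix $s_2\in(s_1,r)$. Lemma~\ref{lem:saddle} provides a chain $\beta'$ in $\{|g|<s_2\}$ with $\partial\beta'=\partial E$. It avoids $0$, because $|g(0)|\ge r$. If $k$ is the winding number of the cycle $E-\beta'$ about $0$, then
\[
q_n(0)=k\,g(0)^n+O(s_2^n).
\]
Thus $p_n(y_n)/\ell(x)^n$ tends to the integer $k$, which contradicts \eqref{eq:half}. Hence $\liminf\delta_n^{1/n}\ge Q^{1/2}$.
\end{proof}

For single states, $\Gamma$ is the arc $t\mapsto(t,\rho^{1-t},\sigma^t)$, and we recover the quantum Chernoff theorem. Since no normalization was imposed, we also obtain the full trade-off between the two error exponents.

\begin{corollary}
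Let $a,b\ge0$. There are tests $0\le T_n\le I$ with
\[
\max_{\rho\in\cR}\tr\rho^{\otimes n}(I-T_n)\le e^{-na+o(n)},\qquad
\max_{\sigma\in\cS}\tr\sigma^{\otimes n}T_n\le e^{-nb+o(n)}
\]
if and only if every crossing contains a point with $e^{(1-t)a+tb}\tr RS\le1$.
\end{corollary}

\begin{proof}
Such tests exist exactly when $\err_n(e^a\cR,e^b\cS)\le e^{o(n)}$. Apply Theorem~\ref{thm:chernoff} and the identity $(e^a\cA)^{[s]}=e^{as}\cA^{[s]}$.
\end{proof}

The method of \cite{MSW,FMVW} bounds the error from below by replacing each hypothesis with a single matrix satisfying \eqref{eq:intro-hull}. For a hypothesis with two states, the maximal such matrices are the means $\sigma_1\#_s\sigma_2$. The resulting bound is not exact.

\begin{proposition}
Let $\rho=\frac12(I+\frac12\mathsf Y)$, $\sigma_1=\frac12(I+\varepsilon\mathsf X)$ and $\sigma_2=\frac12(I+\varepsilon\mathsf Z)$. For all small $\varepsilon>0$,
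\[
Q(\{\rho\},\{\sigma_1,\sigma_2\})>\max_{0\le s\le1}\ \min_{0\le t\le1}\tr\rho^{1-t}(\sigma_1\#_s\sigma_2)^t.
\]
\end{proposition}

\begin{proof}
Write $\rho^{1-t}=a(t)I+b(t)\mathsf Y$, where $a(t)>0$, and $b(t)>0$ for $t<1$. The matrix $G=\sigma_1\#_s\sigma_2$ is real, so $\tr\rho^{1-t}G^t=a(t)\tr G^t$. Since $\det G=\det\sigma_1$ and $\|G\|\le\|\sigma_1\|$, we have $\tr G^t\le\tr\sigma_1^t$. The right-hand side of the claim is therefore $m_\varepsilon=\min_t\tr\rho^{1-t}\sigma_1^t$.

For $0<\eta<1$, put $u=(1-\eta)t$, $v=\eta t$ and $S_t=2^{-t}\Sz(W_{u,v})$. By Lemma~\ref{lem:sz}(iv), the triples $(t,\rho^{1-t},S_t)$ form a crossing. Comparing \eqref{eq:expansion} at $(u,v)$ and at $(t,0)$ gives, uniformly in $t$,
\begin{equation}\label{eq:gain}
\tr\rho^{1-t}S_t=\tr\rho^{1-t}\sigma_1^t+2^{1-t}\varepsilon^2\bigl[b(t)\kappa(u,v)-a(t)uv\bigr]+O(\varepsilon^3).
\end{equation}
At $\varepsilon=0$, both traces equal $2^{-t}\tr\rho^{1-t}$. This function is strictly convex and equals one at $t=0,1$, so it has a unique minimizer $t_*\in(0,1)$.

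At $t=t_*$, we have $\kappa(u,v)\sim\pi^{-1}v\log(1/v)$ as $\eta\to0$. Fix $\eta$ so that the bracket in \eqref{eq:gain} is positive on a closed neighborhood of $t_*$. On this neighborhood, $\tr\rho^{1-t}S_t>m_\varepsilon$ for small $\varepsilon>0$. Outside it, the same inequality follows from uniform convergence as $\varepsilon\to0$ and uniqueness of $t_*$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:chernoff} assumes positive definite states. This is used in the lower bound, where a disc is perturbed inside $cK_0\cup cK_1$, and we make no claim for singular states. The quantity $Q$ involves only $d\times d$ matrices, and each crossing gives a lower bound for it. It is nevertheless a variational formula, in which symbols with arbitrarily many arcs are allowed.
\end{remark}

\end{document}
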